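\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\knot}{\mathcal{K}}
\newcommand{\Data}{\mathcal{D}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zhat}{\widehat{Z}}
\newcommand{\Pib}{\overline{\Pi}}
\DeclareMathOperator{\spinc}{spin^c}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Weighted graded roots are complete invariants]{Weighted graded roots are complete invariants of plumbed knot complements}
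\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the weighted bigraded root of Akhmechet, Johnson, and Park, which combines knot lattice homology with the BPS $q$-series, is a complete invariant of negative definite plumbed knot complements. This holds for every admissible family of functions in characteristic zero, and already at $t=1$. The main step is a unique factorization theorem for BPS series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we show that a negative definite plumbed knot can be reconstructed from the weighted bigraded roots introduced by Akhmechet, Johnson, and Park \cite{AJP}.

\emph{Lattice homology} was developed by N\'emethi \cite{Nem05,Nem08} for closed negative definite plumbed $3$-manifolds and extended to knots by Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS}. Niemi-Colvin \cite{NC} proved invariance of the knot theory at the level of doubly filtered spaces. In homological degree zero, the two theories are recorded by graphs called the \emph{graded root} and the \emph{bigraded root}.

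The \emph{BPS $q$-series} $\Zhat$ was defined for closed plumbings by Gukov, Pei, Putrov, and Vafa \cite{GPPV}, and for plumbed knot complements by Gukov and Manolescu \cite{GM}. Akhmechet, Johnson, and Krushkal \cite{AJK} distributed the terms of $\Zhat$ over the vertices of the graded root and refined them by a variable $t$. Their construction depends on an \emph{admissible family of functions}, one choice of which gives $\Zhat$.

The corresponding object for a knot $\knot\subset Y$ is the \emph{weighted bigraded root} of \cite{AJP}. There is one for each $\spinc$ structure on $Y$. The two main theorems of \cite{AJP} say that these roots are unchanged by Neumann moves, and that they determine the weighted graded roots of the integer surgeries on $\knot$ which keep the plumbing negative definite.

Subsequent work includes an iterable surgery formula for knot lattice spaces \cite{NC2}, gluing and splitting formulas for series twisted by root lattices \cite{MT}, and a study of the refined series of Seifert manifolds \cite{Lil}. Less is known about how much these invariants remember. Gukov, Katzarkov, and Svoboda \cite{GKS} showed that, for a closed manifold, the normalized sum of $\Zhat$ over all $\spinc$ structures depends only on the splice diagram. We know of no earlier converse to the invariance theorem of \cite{AJP}.

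Our first main result is that converse, for all negative definite marked plumbing graphs. A bijection between sets of $\spinc$ structures is called \emph{affine} if it respects the action of $H_1$, up to an isomorphism of these groups.

\begin{thm}[Completeness; detailed version in Theorem \ref{thm:main}]\label{thm:intro}
Fix an admissible family with values in a ring of characteristic zero. Two negative definite marked plumbing graphs are related by Neumann moves if and only if their weighted bigraded roots are isomorphic under some affine bijection of $\spinc$ structures. The same is true of their weighted graded roots specialized to $t=1$.
\end{thm}

In particular, the theorem applies to the weights that come from the Gukov--Manolescu series itself. It also removes the restriction on the slope from \cite[Theorem 1.2]{AJP}, although it gives no formula for the new slopes.

\begin{cor}\label{cor:intro}
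In characteristic zero, the weighted bigraded roots of $Y\setminus\knot$, together with the action of $H_1(Y)$ on their index set, determine $(Y,\knot)$ up to orientation-preserving diffeomorphism. They therefore determine every Dehn surgery on $\knot$, knot lattice homology in all homological degrees, and the weighted roots for every other admissible family.
\end{cor}

Our second main result identifies the part of the invariant that is responsible for completeness.

\begin{thm}[Completeness of the series; detailed version in Theorem \ref{thm:main}]\label{thm:intro series}
The three-variable series $\Zhat_\s(z,q,t)$, indexed by the $H_1(Y)$-set $\spinc(Y)$, together with the linking form of $Y$, determine a negative definite plumbed knot. If $Y$ is an integer homology sphere, the single series $\Zhat(z,q,t)$ determines $(Y,\knot)$.
\end{thm}

The linking form cannot be omitted (Example \ref{ex:lens}). The heights in the graded root supply both the linking form and the variable $t$ (Lemma \ref{lem:heights}), so Theorem \ref{thm:intro} makes essential use of both theories being unified. We do not prove the analogous statement for closed manifolds; see Appendix \ref{sec:remarks}.

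The proof follows a scheme that is familiar from polynomial invariants of rooted trees \cite{GoM,AMZ,Liu,LW}: factor the invariant over the branches at the root, remove the root, and repeat. The use of Eisenstein's criterion to show that the factors are irreducible appears in \cite{Liu,LW}. The difficulty here is that a normalized BPS series is a unit in its power series ring. We therefore expand it along a geometric progression, where it becomes a polynomial in an auxiliary Gaussian variable. This is an elementary counterpart of the transseries that arise in the resurgent analysis of $\Zhat$ \cite{GMP}. As $q,t\to1$ at suitable rates, the polynomial attached to a branch turns out to satisfy Eisenstein's criterion.

\subsection*{Organization of this paper}
In Section \ref{sec:plumbed}, we recall marked plumbing graphs and their weighted roots.

In Section \ref{sec:expansions}, we construct the auxiliary polynomials and eliminate the choice of admissible family.

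In Section \ref{sec:factorization}, we prove irreducibility and unique factorization.

In Section \ref{sec:reconstruction}, we reconstruct the graph and prove the main theorems.

In Appendix \ref{sec:remarks}, we give an example and describe what remains open.

\subsection*{Summary of notation}
The following symbols are used throughout.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{10cm}|l}
$B,\ Q,\ L,\ a$ & $B=-M^{-1}$, \ $Q(\ell)=\ell\cdot B\ell$, \ $L=B\lambda$, \ $a_v=\delta_v-2$ & Eq. \eqref{eq:BQL}\\
$H,\ b,\ G$ & $H_1(Y)$, its linking form, and $H_1(Y\setminus\knot)$ & Sec. \ref{sec:graphs}\\
$y$ & $y=z^{-2}$ & Eq. \eqref{eq:weight}\\
$\kappa(I),\ L^I$ & Data attached to an antichain $I$ of nodes & Eq. \eqref{eq:kappa}\\
$P_T$ & The normalized series of a marked graph $T$ & Eq. \eqref{eq:P}\\
$\Pi,\ \Pib$ & The auxiliary polynomial and its asymptotic expansion & Eq. \eqref{eq:Pi}
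\end{tabular}
\end{center}

\section{Plumbed knot complements and their weighted roots}\label{sec:plumbed}

\subsection{Marked plumbing graphs}\label{sec:graphs}
A \emph{marked plumbing graph} is a finite tree $T$ with a distinguished vertex $v_0$ and an integer weight $m_v$ at each of the other $s$ vertices. Let $\Gamma=T\setminus\{v_0\}$, and let $M$ be the intersection matrix of $\Gamma$. We always assume that $M$ is negative definite. The forest $\Gamma$ describes a rational homology sphere $Y$, and $v_0$ describes a knot $\knot\subset Y$. We allow $s=0$, which gives the unknot in $S^3$.

A \emph{Neumann move} inserts a vertex of weight $-1$, either in the middle of an edge or as a new end vertex, and lowers the weight of each of its weighted neighbors by one. Inverses of these operations are also allowed. They are the moves (A), (A0), (B), (B0) of \cite{AJP}. Two marked graphs are related by Neumann moves, up to isomorphism, exactly when there is an orientation-preserving diffeomorphism of the knot complements that preserves the meridian; see \cite{Neu,NC} and \cite[Section 2.2]{AJP}.

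Let $\delta_v$ be the degree of $v$ in $T$, and let $\delta_0$ be that of $v_0$. We call $T$ \emph{minimal} if $m_v\leq-2$ for every $v\in\Gamma$ with $\delta_v\leq2$. Every marked graph can be blown down to a minimal one.

Vectors are indexed by the vertices of $\Gamma$, with standard basis $e_v$. Let $u=(1,\dots,1)$, and let $\lambda$ be the indicator vector of the neighbors of $v_0$. Put
\begin{equation}\label{eq:BQL}
B=-M^{-1},\qquad Q(\ell)=\ell\cdot B\ell,\qquad L=B\lambda,\qquad a_v=\delta_v-2.
\end{equation}
The matrix $-M$ is positive definite with nonpositive off-diagonal entries. Hence $B_{vw}>0$ when $v$ and $w$ lie in the same component of $\Gamma$, and $B_{vw}=0$ otherwise. In particular, every $L_v$ is positive.

A vertex $v\in\Gamma$ is a \emph{leaf} if $\delta_v=1$ and a \emph{node} if $\delta_v\geq3$. Write $w\preceq v$, and say that $w$ is \emph{below} $v$, if $v$ lies on the path from $v_0$ to $w$. If $k$ vertices lie below $v$, then their degrees add up to $2k-1$, so
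\begin{equation}\label{eq:degree one}
\sum_{w\preceq v}a_w=-1\qquad\text{for every }v\in\Gamma.
\end{equation}

Each component of $\Gamma$, together with $v_0$, is a marked graph called a \emph{branch} of $T$. We call $T$ \emph{planted} if $\delta_0=1$. A planted graph is a \emph{chain} if it has no nodes, and is \emph{nodal} otherwise. A nodal graph has a \emph{top node}, below which all nodes lie.

A function $f$ on the vertices of $T$ is \emph{harmonic} at $v\in\Gamma$ if $m_vf_v+\sum_{w\sim v}f_w=0$. The vector $L$, extended by $1$ at $v_0$, is harmonic on all of $\Gamma$. The $v$-th column of $B$, extended by $0$, is harmonic on $\Gamma\setminus\{v\}$.

\begin{lem}\label{lem:string}
Suppose that $m_i\leq-2$ and $f_{i-1}+m_if_i+f_{i+1}=0$ for $1\leq i\leq k$. If $0=f_0<f_1$, then $f_0<f_1<\dots<f_{k+1}$.
\end{lem}

\begin{proof}
We have $f_{i+1}-f_i\geq f_i-f_{i-1}$ whenever $f_i\geq0$.
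\end{proof}

Let $w$ be a leaf of a minimal graph. Walk from $w$ towards $v_0$, and let $p(w)$ be the first vertex reached that is a node or $v_0$. The vertices before $p(w)$ form the \emph{leg} of $w$. By Lemma \ref{lem:string}, there is an integer $\alpha_w\geq2$ such that
\begin{equation}\label{eq:leg}
f_{p(w)}=\alpha_wf_w\qquad\text{for every $f$ that is harmonic on the leg of $w$.}
\end{equation}

Let $H=\Z^s/M\Z^s=H_1(Y)$. It carries the nondegenerate linking form $b(x,x')=x\cdot Bx'\in\Q/\Z$. Let $G=H_1(Y\setminus\knot)$. This group has a generator $g_v$ for each vertex of $T$, and its relations say that $v\mapsto g_v$ is harmonic on $\Gamma$. Writing $g_0=g_{v_0}$, we have $G/\Z g_0=H$, and we also regard $b$ as a form on $G$.

There is a unique homomorphism $L:G\to\Q$ with $L(g_0)=1$, and it satisfies $L(g_v)=L_v$. The resulting map $G\to H\times\Q$ is injective, and we regard it as an inclusion. If $T_1,\dots,T_{\delta_0}$ are the branches of $T$, then $H=\bigoplus H_i$, where $H_i$ is the group of $T_i$. The group $G_i$ of $T_i$ is the preimage of $H_i$ in $G$.

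\subsection{Weighted graded roots}
Let $\Ring$ be a commutative ring. Following \cite{AJK}, a family of functions $W=\{W_d:2\Z+d\to\Ring\}_{d\geq0}$ is \emph{admissible} if the bi-infinite series $f_d(x)=\sum_jW_d(j)x^{j/2}$ satisfy
\[
f_2=1,\qquad (x^{-1/2}-x^{1/2})f_d=f_{d-1}\quad(d\geq1).
\]
Expanding $(x^{-1/2}-x^{1/2})^{2-d}$ in increasing or decreasing powers of $x$ gives admissible families $W^+$ and $W^-$. Their average $\widehat W$ is the family that produces the BPS series. On the lattice $\Lambda=a/2+\Z^s$, put
\[
W(\ell)=\prod_{v\in\Gamma}W_v(\ell_v),\qquad W_v(\ell_v)=W_{\delta_v}(2\ell_v).
\]

The set $\spinc(Y)$ is $(m+2\Z^s)/2M\Z^s$, and $x\in H$ acts on it by $[k]\mapsto[k+2x]$. For $K\in m+2\Z^s$, let $h_U(K)=(s-Q(K))/4$. Join $K$ to each $K\pm2Me_v$ by an edge. The \emph{graded root} of $\s=[k]$ has, at each height $h\in h_U(k)+2\Z$, one vertex for each component $C$ of $\{K\in\s: h_U(K)\geq h\}$. Its edges record inclusions between consecutive heights.

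Fix $\eps\in\{\pm1\}$, and identify $\ell\in\Lambda$ with
\[
K(\ell)=2\ell+\eps(\lambda+Mu).
\]
Put $y=z^{-2}$ and $\Delta=-\frac14(3s+u\cdot m-\lambda\cdot L)$. In this notation, the weight that \cite[Section 4.4]{AJP} assigns to $C$ is
\begin{equation}\label{eq:weight}
f_{\delta_0+1}(ty)\sum_{K(\ell)\in C}W(\ell)\,q^{\Delta+Q(\ell)}\,t^{u\cdot\ell}\,y^{L\cdot\ell}.
\end{equation}
The result is the \emph{weighted graded root} $R_\eps(T,\s,W)$. Summing in \eqref{eq:weight} over all $\ell$ with $K(\ell)\in\s$ gives the series $\Zhat_\s(z,q,t)$.

The \emph{weighted bigraded root} $R^{\rm bi}_\eps(T,\s,W)$ is built in the same way from the sets
\[
\{K\in\s:h_U(K)\geq i,\ h_U(K+2\lambda)\geq j\}.
\]
A component of such a set receives the weight of the component of $\{h_U\geq i\}$ that contains it. Letting $j\to-\infty$ recovers $R_\eps(T,\s,W)$.

\begin{defn}
A bijection $\Phi:\spinc(Y)\to\spinc(Y')$ is \emph{affine} if there is an isomorphism $\phi:H\to H'$ such that $\Phi(x\cdot\s)=\phi(x)\cdot\Phi(\s)$ for all $x$ and $\s$. We call $\phi$ its \emph{linear part}.
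\end{defn}

Neumann moves induce affine bijections, which are written out in \cite[Section 2]{AJP}. So do isomorphisms of marked graphs. We will use the following result.

\begin{thm}[{\cite[Theorem 1.1]{AJP}}]\label{thm:AJP}
If $\Phi$ is induced by a Neumann move from $T$ to $T'$, then $R^{\rm bi}_\eps(T,\s,W)\cong R^{\rm bi}_\eps(T',\Phi(\s),W)$ for every $\s$.
\end{thm}

We first observe that nothing is lost by setting $t=1$.

\begin{lem}\label{lem:heights}
The weighted graded root $R_\eps(T,\s,W)$ at $t=1$ determines $\Zhat_\s(z,q,t)$. The heights of the graded roots, as $\s$ ranges over the $H$-set $\spinc(Y)$, determine $b$.
\end{lem}

\begin{proof}
We have $B(\lambda+Mu)=L-u$. Since $\lambda\cdot u=\delta_0$ and $\Gamma$ has $s-\delta_0$ edges,
\[
Q(\lambda+Mu)=\lambda\cdot L-2\delta_0-u\cdot Mu=\lambda\cdot L-u\cdot m-2s.
\]
Expanding $Q(K(\ell))$ now gives
\[
h_U(K(\ell))+\Delta+Q(\ell)=\eps\,(u\cdot\ell-L\cdot\ell).
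\]
Let $w_h(q,y)$ be the sum of the weights at height $h$, at $t=1$. Then $w_h-w_{h+2}$ collects the terms with $h_U(K(\ell))=h$, and therefore
\[
\Zhat_\s=\sum_ht^{\eps h}\,(w_h-w_{h+2})(t^\eps q,\,ty).
\]
For the second statement, the heights of the root of $[k]$ determine $h_U(k)$ modulo $2$, and
\[
h_U(k+2x+2x')-h_U(k+2x)-h_U(k+2x')+h_U(k)=-2\,x\cdot Bx'.\qedhere
\]
\end{proof}

\section{Expansions of BPS series along geometric progressions}\label{sec:expansions}

In this section, admissible families are complex valued. Only finitely many graphs occur in any one argument, so all exponents have a common denominator $D$. We suppress it from the notation: the variables $q,t,y,\omega,X$ may carry exponents in $\frac1D\Z$.

For a character $\chi$ of $H$, set
\[
Z^W_{T,\chi}=\sum_{\ell\in\Lambda}W(\ell)\,\chi(\ell-a/2)\,q^{Q(\ell)}\,t^{u\cdot\ell}\,y^{L\cdot\ell}\ \in\ \C[t^{\pm1},y^{\pm1}][[q]].
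\]
We write $Z^\pm_{T,\chi}$ when $W=W^\pm$. If $\s_*=[K(a/2)]$, then
\begin{equation}\label{eq:fourier}
\sum_{x\in H}\chi(x)\,\Zhat_{x\cdot\s_*}=q^\Delta f_{\delta_0+1}(ty)\,Z^W_{T,\chi}.
\end{equation}

\subsection{Antichains of nodes}
An \emph{antichain} is a set $I$ of pairwise incomparable nodes, possibly empty. Write $w\preceq I$ if $w\preceq v$ for some $v\in I$, and write $w\prec I$ if in addition $w\notin I$. Let $U(I)$ be the set of $w\in\Gamma$ with $w\not\preceq I$.

Give $\R^s$ the inner product $B$, and let $\pi^I$ be the orthogonal projection of $\lambda$ to the span of $\{e_v:v\in I\}$. Put
\begin{equation}\label{eq:kappa}
\kappa(I)=Q(\pi^I)=L\cdot\pi^I,\qquad L^I=B(\lambda-\pi^I).
\end{equation}
For a nodal graph with top node $v$, let $\kappa_T=\kappa(\{v\})$. For a chain, let $\kappa_T=0$.

\begin{lem}\label{lem:antichain}
The following statements hold.
\begin{enumerate}
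\item $L^I_w=0$ for $w\preceq I$, and $L^I_w>0$ for $w\in U(I)$.
\item $\kappa(I)>0$ if $I\neq\emptyset$. If $T$ is nodal with top node $v$, then $\kappa(I)<\kappa_T$ for $I\neq\{v\}$.
\item If $T$ is minimal and planted, and $c$ is the neighbor of $v_0$, then $\kappa_T\leq L_c<\kappa_T+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By orthogonality, $L^I$ vanishes on $I$. Since $-ML^I=\lambda-\pi^I$, the restriction of $L^I$ to $\Gamma\setminus I$ is the vector $B\lambda$ computed in the forest $\Gamma\setminus I$. It is positive on the components that contain a neighbor of $v_0$ and zero on the others. The former components make up $U(I)$.

(2) If $I\neq\emptyset$, then $\pi^I\neq0$ because the entries of $L$ are positive. Let $v$ be the top node. By (1), $\lambda-\pi^{\{v\}}$ is orthogonal to $e_w$ for every node $w$. So $\pi^I$ is also the projection of $\pi^{\{v\}}$, which is a nonzero multiple of $e_v$. This projection is strictly shorter unless $v\in I$, in which case $I=\{v\}$.

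(3) Take $I=\{v\}$ if $T$ is nodal and $I=\emptyset$ if $T$ is a chain. Since $\lambda=e_c$, we have $L^I_c=L_c-\kappa_T$. This is zero if $c=v$. Otherwise, extend $L^I$ by $1$ at $v_0$. It is harmonic and positive on the path $U(I)$. Apply Lemma \ref{lem:string} to this path, starting from the value $0$ at $v$, or just beyond the leaf if $T$ is a chain. We obtain $0<L^I_c<1$.
\end{proof}

\subsection{The auxiliary polynomial}
At a node $v$, let $R_v=W_v-W_v^+$. Its generating series is annihilated by $(1-x)^{a_v}$, so $R_v$ is a polynomial in $\ell_v$ of degree less than $a_v$. At all other vertices, $W_v=W_v^+$.

Expand the product of the factors $W_v^++R_v$. Group the resulting terms according to the set $I$ of maximal vertices at which $R_v$ was chosen. This gives
\begin{equation}\label{eq:WI}
W(\ell)=\sum_IW_I(\ell),\qquad W_I(\ell)=\prod_{v\in I}R_v(\ell_v)\prod_{v\prec I}W_v(\ell_v)\prod_{v\in U(I)}W^+_v(\ell_v),
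\end{equation}
where $I$ runs over antichains. Define
\begin{equation}\label{eq:Pi}
\Pi^W_{T,\chi}=\sum_IX^{\kappa(I)}Z_I,\qquad Z_I=\sum_{\ell\in\Lambda}W_I(\ell)\,\chi(\ell-a/2)\,q^{Q(\ell)}\,t^{u\cdot\ell}\,y^{L^I\cdot\ell}.
\end{equation}
The function $W_v^+$ is supported on $\ell_v\geq a_v/2$. By Lemma \ref{lem:antichain}(1), the exponents of $y$ in $Z_I$ are therefore bounded below, and each of them involves only finitely many values of $(\ell_v)_{v\in U(I)}$. By Lemma \ref{lem:antichain}(2), the constant term of the polynomial $\Pi^W_{T,\chi}$ is $Z_\emptyset=Z^+_{T,\chi}$.

\begin{prop}\label{prop:transfer}
Suppose that finitely many series $Z^W_{T,\chi}$ satisfy a polynomial identity with coefficients in $\C[q^{\pm1},t^{\pm1},y^{\pm1}]$. Then the corresponding polynomials $\Pi^W_{T,\chi}$ satisfy the same identity.
\end{prop}

\begin{proof}
Consider the ring
\[
\mathcal E=\C[N,\omega^{\pm1},t^{\pm1}][[q,y]][q^{-1},y^{-1}][X].
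\]
For a positive even integer $n$, let $\ev_n:\mathcal E\to\C[t^{\pm1}]((q))$ be the ring homomorphism given by
\[
N\mapsto n,\qquad\omega\mapsto t^n,\qquad y\mapsto q^n,\qquad X\mapsto q^{-n^2/4}.
\]

We claim that if $F\in\mathcal E$ is nonzero, then $\ev_n(F)\neq0$ for all large $n$. Among the monomials $X^\kappa y^jq^i$ that occur in $F$, choose $\kappa$ maximal, then $j$ minimal, and then $i$ minimal. Let $p(N,\omega,t)\neq0$ be the coefficient of this monomial. The exponents of $q$ and $y$ in $F$ are bounded below. So, for large $n$, every other monomial is sent to a strictly higher power of $q$. Also $p(n,t^n,t)\neq0$ for large $n$. This proves the claim.

Since $Q$ is positive definite, we may substitute $y=q^n$ in $Z^W_{T,\chi}$, and this substitution respects sums and products. Let $n$ be so divisible that $\frac n2\pi^I\in|H|\,\Z^s$ for all $I$. Use \eqref{eq:WI}, and replace $\ell$ by $\ell-\frac n2\pi^I$ in the $I$-th sum. This changes only the coordinates in $I$, and it does not change the value of $\chi$. Moreover,
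\[
Q\bigl(\ell-\tfrac n2\pi^I\bigr)+nL\cdot\bigl(\ell-\tfrac n2\pi^I\bigr)=Q(\ell)+nL^I\cdot\ell-\tfrac{n^2}4\kappa(I).
\]
It follows that $Z^W_{T,\chi}|_{y=q^n}=\ev_n(\widetilde\Pi)$, where
\[
\widetilde\Pi=\sum_IX^{\kappa(I)}\omega^{-u\cdot\pi^I/2}\sum_{\ell\in\Lambda}W_I\bigl(\ell-\tfrac N2\pi^I\bigr)\,\chi(\ell-a/2)\,q^{Q(\ell)}\,t^{u\cdot\ell}\,y^{L^I\cdot\ell}.
\]
This expression lies in $\mathcal E$, because $W_I$ is polynomial in the coordinates belonging to $I$.

Thus the elements $\widetilde\Pi$ satisfy the given identity after applying $\ev_n$, for infinitely many $n$. By the claim, they satisfy it in $\mathcal E$. Now set $N=0$ and $\omega=1$.
\end{proof}

\subsection{Removing the admissible family}
Write $e^g$ for the element of the group ring of $G$ corresponding to $g$. Define the \emph{normalized series}
\begin{equation}\label{eq:P}
P_T=(1-te^{g_0})^{1-\delta_0}\sum_{\nu\in\Z_{\geq0}^s}W^+(\nu+a/2)\,q^{Q(\nu+a/2)-Q(a/2)}\,t^{u\cdot\nu}\,e^{\sum\nu_vg_v}.
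\end{equation}
It lies in $\Z[q^{\pm1}][G][[t]]$ and has constant term $1$. Since $B$ is block diagonal,
\begin{equation}\label{eq:product}
P_T=(1-te^{g_0})^{1-\delta_0}\prod_{i=1}^{\delta_0}P_{T_i},
\end{equation}
where the $T_i$ are the branches of $T$. For a minimal chain with leaf $w$, the definitions and \eqref{eq:leg} give
\begin{equation}\label{eq:chain}
P_T=1-te^{g_w},\qquad G=\Z g_w,\qquad g_0=\alpha_wg_w,\qquad|H|=\alpha_w\geq2.
\end{equation}

Let $P_{T,\chi}$ be the image of $P_T$ under $e^g\mapsto\chi(g)y^{L(g)}$. Together, the series $P_{T,\chi}$ determine $P_T$ as a series over $H\times\Q$. We have
\begin{equation}\label{eq:ZP}
Z^+_{T,\chi}=q^{Q(a/2)}\,t^{u\cdot a/2}\,y^{L\cdot a/2}\,(1-ty)^{\delta_0-1}P_{T,\chi}.
\end{equation}

\begin{prop}\label{prop:normalized}
Let $\Phi$ be an affine bijection with linear part $\phi$. Suppose that, for some complex admissible family, the series $\Zhat_\s$ of $T$ equals the series $\Zhat_{\Phi(\s)}$ of $T'$ for every $\s$. Then $\Phi(\s_*)=\s_*'$, and $\phi\times\mathrm{id}_\Q$ carries $P_T$ to $P_{T'}$.
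\end{prop}

\begin{proof}
Identify $H'$ with $H$ by $\phi$, and let $x\in H$ satisfy $\Phi(x\cdot\s_*)=\s'_*$. Put $r=(ty)^{-1/2}-(ty)^{1/2}$, and take $k\geq\max(\delta_0,\delta_0')$. Multiplying \eqref{eq:fourier} by $r^k$ gives
\[
q^\Delta\,r^{k+1-\delta_0}\,Z^W_{T,\chi}=\chi(x)\,q^{\Delta'}\,r^{k+1-\delta'_0}\,Z^W_{T',\chi}.
\]
Apply Proposition \ref{prop:transfer} and set $X=0$. We obtain the same identity with $Z^+$ in place of $Z^W$. By \eqref{eq:ZP}, it says that $(1-ty)^kP_{T,\chi}$ and $\chi(x)(1-ty)^kP_{T',\chi}$ differ by a monomial with coefficient $1$. Comparing lowest terms in $y$ shows that $\chi(x)=1$ and $P_{T,\chi}=P_{T',\chi}$. This holds for every $\chi$.
\end{proof}

\section{Unique factorization}\label{sec:factorization}

In this section, all graphs are minimal and planted, and we form $\Pi_{T,\chi}$ using $W=W^-$.

\subsection{Asymptotic expansion}
Fix a real number $\tau>0$, and put
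\[
q=e^{-\eta^2},\qquad t=e^{\tau\eta},\qquad\eta\to0^+.
\]
Consider the series in $\C[t^{\pm1}]((q))$ that converge absolutely for these values and have an asymptotic expansion in $\C((\eta))$. They form a ring, and taking the expansion is a ring homomorphism. Only integer powers of $\eta$ are allowed.

This homomorphism is injective on $\C[q^{\pm1},t^{\pm1}]$. Indeed, the functions $e^{-i\eta^2+j\tau\eta}$ are entire in $\eta$, and are linearly independent for distinct pairs $(i,j)$.

\begin{lem}\label{lem:orders}
The coefficient of each power of $y$ in $Z_I$ has an asymptotic expansion in $\C((\eta))$. The orders of these expansions are bounded below, independently of the power of $y$. If $\chi=1$, they are at least $|I|$.
\end{lem}

\begin{proof}
Such a coefficient is a finite sum of expressions
\[
\sum_\ell W_I(\ell)\,\chi(\ell-a/2)\,F(\eta\ell),\qquad F(\xi)=e^{\tau u\cdot\xi-Q(\xi)},
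\]
in which the coordinates in $U(I)$ are fixed and the coordinates $w\preceq I$ are summed. The function $F$ is Schwartz.

We sum one coordinate at a time. In a fixed coordinate, at a leaf, or at a vertex of degree two, the weight has finite support, and we use Taylor's formula. At a node $w\preceq I$, the weight is a polynomial of degree $a_w-1$ times a periodic function, on a line or a half-line. There we use the Euler--Maclaurin formula on each residue class. In all cases we get a full expansion in integer powers of $\eta$. Its coefficients are tempered distributions applied to $F$, and its remainders are bounded by Schwartz seminorms of $F$. The expansions can therefore be iterated.

The order contributed by a node $w\preceq I$ is at least $-a_w$, and the order contributed by any other coordinate is at least $0$. This gives the uniform bound.

When $\chi=1$, the leading term of the sum over $\ell_w$, for $w\preceq I$, is $\eta^{-a_w}$ times a nonzero constant multiple of the following functional of the $w$-th variable:
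\begin{equation}\label{eq:leading}
\begin{array}{ll}
\int_\R\xi^{a_w-1}F(\xi)\,d\xi&\text{if }w\in I,\\[3pt]
\int_{-\infty}^0|\xi|^{a_w-1}F(\xi)\,d\xi&\text{if $w\prec I$ is a node},\\[3pt]
F(0)&\text{if }\delta_w=2,\\[3pt]
F'(0)&\text{if $w$ is a leaf}.
\end{array}
\end{equation}
In the first line we use that $R_w=W^-_w-W^+_w$ has degree exactly $a_w-1$. In the last line, the sum is $F(-\eta/2)-F(\eta/2)$. The total order is thus at least $-\sum_{w\preceq I}a_w$, which equals $|I|$ by \eqref{eq:degree one}.
\end{proof}

Let $\mathcal O=\C((y))[[\eta]]$. This is a discrete valuation ring with uniformizer $\eta$, and we denote its fraction field by $\F$. By Lemma \ref{lem:orders}, expanding coefficientwise sends $\Pi_{T,\chi}$ to a polynomial
\[
\Pib_{T,\chi}\in\F[X].
\]
The passage from $\Pi$ to $\Pib$ respects sums and products. The constant term of $\Pib_{T,\chi}$ is the image of $Z^+_{T,\chi}$. Each $y$-coefficient of that series is a Laurent polynomial in $q$ and $t$, so no information about it is lost. In particular, the constant term is nonzero.

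If $T$ is a chain, then $\Pib_{T,\chi}$ is constant. If $T$ is nodal with top node $v$, then $\Pib_{T,\chi}$ has degree at most $\kappa_T$, and its coefficient of $X^{\kappa_T}$ comes from $Z_{\{v\}}$ alone. All vertices of $U(\{v\})$ have degree two, so their coordinates vanish on the support of $W_{\{v\}}$. Hence
\begin{equation}\label{eq:top}
\text{the coefficient of $X^{\kappa_T}$ in $\Pib_{T,\chi}$ lies in $\C((\eta))$.}
\end{equation}

\subsection{Irreducibility}

\begin{prop}\label{prop:eisenstein}
Let $T$ be nodal. For all sufficiently large $\tau$, the polynomial $\Pib_{T,1}$ has degree $\kappa_T$ and is irreducible in $\F[X^{1/D}]$, for every common denominator $D$.
\end{prop}

\begin{proof}
Modulo $\eta$, the constant term is $\prod_w(y^{-L_w/2}-y^{L_w/2})^{-a_w}$, so it is a unit of $\mathcal O$. By Lemma \ref{lem:orders}, all other coefficients lie in $\eta\mathcal O$. We will show that the coefficient of $X^{\kappa_T}$ has order exactly one. Eisenstein's criterion, applied to the reciprocal polynomial in $X^{1/D}$, then finishes the proof.

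Let $v$ be the top node. Let $\Omega$ be the set of real vectors $\xi$ that are supported on the nodes and satisfy $\xi_w\leq0$ for all nodes $w\neq v$. Give $\Omega$ the positive measure
\[
d\mu=\prod_{\text{nodes }w\neq v}|\xi_w|^{a_w-1}\,d\xi.
\]
By \eqref{eq:leading}, the coefficient of $\eta$ in $Z_{\{v\}}$ is a nonzero constant times
\[
J(\tau)=\int_\Omega\xi_v^{a_v-1}\Bigl(\prod_{\text{leaves }w}\partial_w\Bigr)F(\xi)\,d\mu(\xi).
\]
Suppose there are $k$ leaves. The derivative in the integrand equals $F$ times a polynomial of degree $k$ in $(\tau,\xi)$. The homogeneous part of degree $k$ of this polynomial is $\prod_{\text{leaves}}(\tau-2(B\xi)_w)$.

Replace $\xi$ by $\tau\xi$. Then $F$ becomes $e^{\tau^2\varphi}$, where $\varphi(\xi)=u\cdot\xi-Q(\xi)$. This strictly concave quadratic function has a unique maximum point $\xi^0$ on $\Omega$. Every neighborhood of $\xi^0$ in $\Omega$ has positive $\mu$-measure. Consequently, as $\tau\to\infty$, the probability measures proportional to $e^{\tau^2\varphi}d\mu$ converge to the point mass at $\xi^0$, together with all their moments. After division by a positive function of $\tau$, the integral $J(\tau)$ therefore converges to
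\begin{equation}\label{eq:limit}
(\xi^0_v)^{a_v-1}\prod_{\text{leaves }w}\bigl(1-2(B\xi^0)_w\bigr).
\end{equation}

It remains to see that \eqref{eq:limit} is nonzero. Maximality of $\xi^0$ gives
\[
2(B\xi^0)_v=1,\qquad 2(B\xi^0)_w\leq1\quad\text{for every node }w.
\]
The entries of $B$ are positive, and all coordinates of $\xi^0$ other than $\xi_v^0$ are nonpositive. So the equality forces $\xi^0_v>0$. Next, $\xi^0$ is supported on the nodes, so $B\xi^0$ is harmonic on every leg. For a leaf $w$, the vertex $p(w)$ is a node, and \eqref{eq:leg} gives
\[
2(B\xi^0)_w=\frac{2(B\xi^0)_{p(w)}}{\alpha_w}\leq\frac12.
\]
Thus \eqref{eq:limit} is positive, and $J(\tau)\neq0$ for large $\tau$.
\end{proof}

From now on, $\tau$ is taken large enough for the finitely many graphs under consideration. For nodal $T$, the polynomial $\Pib_{T,1}$ is then a prime element of $\F[X]$.

\subsection{Factorization of the series}

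\begin{lem}\label{lem:relation}
Suppose that $r\prod_iP_{T_i,\chi_i}=r'\prod_jP_{T'_j,\chi'_j}$, where $r$ and $r'$ are nonzero Laurent polynomials in $q,t,y$. Then $\prod_i\Pib_{T_i,\chi_i}$ and $\prod_j\Pib_{T'_j,\chi'_j}$ differ by a factor in $\F^\times$. In particular, $P_{T,1}=P_{T',1}$ implies $\kappa_T=\kappa_{T'}$.
\end{lem}

\begin{proof}
By \eqref{eq:ZP}, there is an identity of the same form among the series $Z^+$. Apply the ring involution that conjugates complex coefficients and inverts $t$ and $y$. Since $W^-(-\ell)=(-1)^{u\cdot a}W^+(\ell)$, this involution sends $Z^+_{T,\chi}$ to a nonzero constant multiple of $Z^-_{T,\chi}$. Now apply Proposition \ref{prop:transfer} and take asymptotic expansions. Nonzero Laurent polynomials become nonzero elements of $\F$. The last assertion follows by comparing degrees.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $T$ be nodal, and suppose that $\Pib_{T,1}$ divides $\Pib_{T',\chi}$. If $T'=T$ or $\chi=1$, then $P_{T',\chi}=P_{T,1}$.
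\end{lem}

\begin{proof}
We claim that $\kappa_{T'}=\kappa_T$ and that $\Pib_{T',\chi}=f\,\Pib_{T,1}$ for some $f\in\F^\times$. If $T'=T$, this follows from the degree bound. If $\chi=1$, then $T'$ is nodal, and the claim follows from irreducibility of $\Pib_{T',1}$.

By \eqref{eq:top}, we have $f\in\C((\eta))$. Compare constant terms, and divide each by its lowest term in $y$. By \eqref{eq:ZP}, the series $P_{T',\chi}$ and $P_{T,1}$ have the same image in $\F$. They are therefore equal.
\end{proof}

\begin{thm}[Unique factorization]\label{thm:UF}
Let $T_1,\dots,T_k$ and $T'_1,\dots,T'_{k'}$ be minimal nodal graphs. Suppose that $r\prod_iP_{T_i,1}=r'\prod_jP_{T'_j,1}$ for nonzero Laurent polynomials $r,r'$ in $q,t,y$. Then $k=k'$, and $P_{T_i,1}=P_{T'_i,1}$ for all $i$ after renumbering.
\end{thm}

\begin{proof}
By Lemma \ref{lem:relation} and Proposition \ref{prop:eisenstein}, we obtain two factorizations into primes of the same element of $\F[X]$, up to a unit. Match the prime factors and apply Lemma \ref{lem:rigid}.
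\end{proof}

\section{Reconstruction of the marked graph}\label{sec:reconstruction}

To a marked graph $T$ we attach the data
\[
\Data(T)=(G,g_0,b,P_T).
\]
An \emph{isomorphism} $\Data(T)\to\Data(T')$ is a group isomorphism $G\to G'$ that carries $g_0$, $b$, and $P_T$ to their counterparts. It automatically preserves $L$. In this section, we show that for minimal graphs every such isomorphism comes from an isomorphism of graphs.

\subsection{Moving the marked vertex}
Let $T$ be planted, and let $c$ be the neighbor of $v_0$. Let $T^c$ be obtained by deleting $v_0$, marking $c$, and forgetting the weight of $c$. If $T$ is minimal, then so is $T^c$. The relation at $c$ expresses $g_0$ in terms of the other generators, so $T$ and $T^c$ have the same group $G$.

\begin{lem}\label{lem:move}
The series $P_T$ and $P_{T^c}$ have the same support in $G$. The data $\Data(T)$ and the element $g_c$ determine $\Data(T^c)$.
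\end{lem}

\begin{proof}
We have $L=Be_c$. By the Schur complement formula, the matrix $B$ of $T^c$, extended by zeros in the row and column of $c$, has entries $B_{vw}-L_vL_w/L_c$. So the linking form of $T^c$ is
\[
(g,g')\mapsto b(g,g')-L(g)L(g')/L_c\pmod\Z.
\]
For the same reason, the quadratic forms of $T$ and $T^c$ differ by $(L\cdot\ell)^2/L_c$.

The generating series of $W_c^+(\nu_c+a_c/2)$ in \eqref{eq:P} is $(1-te^{g_c})^{2-\delta_c}$. This is exactly the prefactor in $P_{T^c}$. It follows that $P_T$ is the image of $P_{T^c}$ under the invertible linear map
\[
e^g\mapsto q^{L(g)(L(g)+L\cdot a)/L_c}\,e^g.
\]
Finally, the number $L\cdot a=\sum a_vL(g_v)$ is determined by $\Data(T)$, because the coefficient of $t$ in $P_T|_{q=1}$ is $\sum a_ve^{g_v}$.
\end{proof}

\begin{lem}\label{lem:support}
If $T$ is minimal, then the support of $P_T$ generates $G$.
\end{lem}

\begin{proof}
We use induction on the number of vertices. If $\delta_0=0$, then $P_T=1-te^{g_0}$. If $\delta_0=1$, we pass to $T^c$ by Lemma \ref{lem:move}.

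Suppose that $\delta_0\geq2$. We first show that $g_0$ is in the support. The coefficient of $t$ in $P_T$ is
\[
(\delta_0-1)e^{g_0}+\sum_{v\in\Gamma}a_v\,q^{B_{vv}+(Ba)_v}\,e^{g_v}.
\]
Only leaves contribute negatively, so it suffices to show that no leaf $w$ contributes to the monomial $q^0e^{g_0}$. If $w$ lies in a chain, then $g_w\neq g_0$ by \eqref{eq:chain}. Otherwise, \eqref{eq:leg} shows that its exponent of $q$ is
\[
\sum_{v\neq w}a_vB_{vw}=\sum_{\text{nodes }v}B_{vw}\Bigl(a_v-\sum_{w'}\frac1{\alpha_{w'}}\Bigr),
\]
where $w'$ runs over the leaves other than $w$ with $p(w')=v$. There are at most $a_v+1$ such leaves, and at most $a_v$ when $v=p(w)$. Since $\alpha_{w'}\geq2$ and $a_v\geq1$, every bracket is nonnegative, and the bracket at $p(w)$ is positive. So the exponent is positive, as required.

The supports of $P_T$ and $\log P_T$ generate the same subgroup. By \eqref{eq:product}, for $g\in G_i\setminus\Z g_0$ the coefficient of $e^g$ in $\log P_T$ equals its coefficient in $\log P_{T_i}$. This subgroup therefore contains the support of each $\log P_{T_i}$. By induction it contains each $G_i$, so it is $G$.
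\end{proof}

\subsection{Separating the branches}
Theorem \ref{thm:UF} concerns only the trivial character. We now use the other characters to match the branches together with their homology classes.

\begin{prop}\label{prop:branches}
Let $T$ and $T'$ be minimal, and identify $\Data(T)$ with $\Data(T')$ by an isomorphism. Then $\delta_0=\delta_0'$. After renumbering the branches, $G_i=G_i'$ and $\Data(T_i)=\Data(T_i')$ for all $i$.
\end{prop}

\begin{proof}
Abbreviate $P_{T_i,\chi}$ and $P_{T'_j,\chi}$ to $P_{i,\chi}$ and $P'_{j,\chi}$, and use the same convention for $\Pib$. The linking form of a branch is the restriction of $b$. So we only need to match the groups and the series.

\smallskip\noindent\textbf{Step 1: A common refinement.}
For $x\in H$, take the terms of $\log P_T$ whose group element maps to $x$, and let $F_x$ be their image under $e^g\mapsto y^{L(g)}$. No cancellation occurs, since $G\subset H\times\Q$. Let $S$ be the set of $x\neq0$ with $F_x\neq0$.

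By \eqref{eq:product}, $S$ lies in $\bigcup H_i$ and also in $\bigcup H_j'$. By Lemma \ref{lem:support}, $S\cap H_i$ generates $H_i$, and $S\cap H'_j$ generates $H'_j$. Putting $H_{ij}=H_i\cap H'_j$, we conclude that
\[
H_i=\bigoplus_jH_{ij},\qquad H'_j=\bigoplus_iH_{ij},
\]
and that $S\cap H_{ij}$ generates $H_{ij}$.

For a character $\chi$ of $H$, let $E_\chi=P_{T,\chi}/P_{T,1}$. Then
\begin{equation}\label{eq:logE}
\log E_\chi=\sum_{x\in S}(\chi(x)-1)F_x.
\end{equation}
Extend characters of $H_{ij}$ trivially over the other summands. For such a character,
\begin{equation}\label{eq:E}
E_\chi=P_{i,\chi}/P_{i,1}=P'_{j,\chi}/P'_{j,1}.
\end{equation}
If $H_{ij}\neq0$, then Fourier inversion in \eqref{eq:logE} shows that $E_\chi\neq1$ for some character $\chi$ of $H_{ij}$.

\smallskip\noindent\textbf{Step 2: No $H_i$ is split.}
Suppose that $H_{ij}$ and $H_{ik}$ are both nonzero, with $j\neq k$. Choose characters $\chi_1$ and $\chi_2$ of these two groups with $E_{\chi_1}\neq1$ and $E_{\chi_2}\neq1$. Each element of $S$ lies in a single summand, so \eqref{eq:logE} gives $E_{\chi_1\chi_2}=E_{\chi_1}E_{\chi_2}$. That is,
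\[
P_{i,\chi_1\chi_2}\,P_{i,1}=P_{i,\chi_1}\,P_{i,\chi_2}.
\]
If $T_i$ is nodal, then by Lemma \ref{lem:relation} the prime $\Pib_{i,1}$ divides $\Pib_{i,\chi_1}$ or $\Pib_{i,\chi_2}$. If $T_i$ is a chain with leaf $w$, then comparing coefficients of $t$ gives $(1-\chi_1(g_w))(1-\chi_2(g_w))=0$. By Lemma \ref{lem:rigid} in the first case and \eqref{eq:chain} in the second, one of $E_{\chi_1},E_{\chi_2}$ equals $1$. This is a contradiction.

The same argument applies to $T'$. Hence the nonzero groups $H_i$ are exactly the nonzero groups $H_j'$.

\smallskip\noindent\textbf{Step 3: Branches with nontrivial homology.}
Suppose that $H_i=H'_j\neq0$, so that $G_i=G'_j$. We claim that $P_{i,1}=P'_{j,1}$.

If both branches are chains, the claim follows from \eqref{eq:chain}. Otherwise we may assume by symmetry that $T_i$ is nodal. Choose a character $\chi$ of $H_i$ with $E_\chi\neq1$. By \eqref{eq:E} and Lemma \ref{lem:relation}, the prime $\Pib_{i,1}$ divides $\Pib_{i,\chi}\,\Pib{}'_{j,1}$. It does not divide the first factor, by Lemma \ref{lem:rigid}. So it divides the second, and the same lemma proves the claim.

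Now \eqref{eq:E} gives $P_{i,\chi}=P'_{j,\chi}$ for every character $\chi$ of $H_i$. Therefore $P_{T_i}=P_{T'_j}$.

\smallskip\noindent\textbf{Step 4: The remaining branches.}
Cancel the factors matched in Step 3 from the two sides of $P_{T,1}=P_{T',1}$. Each remaining branch has trivial $H$, so its group $G$ is $\Z g_0$, and it is nodal by \eqref{eq:chain}. We are left with
\[
(1-ty)^{\delta_0'}\prod_iP_{i,1}=(1-ty)^{\delta_0}\prod_jP'_{j,1}.
\]
Theorem \ref{thm:UF} matches these factors in pairs. For these branches, $P_{i,1}$ determines $P_{T_i}$. All branches have now been matched, and in particular $\delta_0=\delta_0'$.
\end{proof}

\subsection{Completeness}

\begin{thm}\label{thm:reconstruction}
Let $T$ and $T'$ be minimal. For every isomorphism $\psi:\Data(T)\to\Data(T')$, there is an isomorphism of marked plumbing graphs $f:T\to T'$ such that $\psi(g_v)=g_{f(v)}$ for all $v$.
\end{thm}

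\begin{proof}
Identify the two sets of data by $\psi$, and use induction on the number of vertices of $T$. By Proposition \ref{prop:branches}, $\delta_0=\delta_0'$. If $\delta_0=0$, there is nothing to prove. If $\delta_0\geq2$, apply the inductive hypothesis to each pair of matched branches.

Suppose that $\delta_0=1$, and let $c$ and $c'$ be the neighbors of the marked vertices. Since $L_v=B_{cv}$, we have $b(g_c,g)\equiv L(g)\pmod\Z$ for all $g\in G$. The same holds for $g_{c'}$. As $b$ is nondegenerate on $H$, it follows that
\[
g_c-g_{c'}\in\Z g_0.
\]
By Lemma \ref{lem:relation}, $\kappa_T=\kappa_{T'}$. By Lemma \ref{lem:antichain}(3), both $L(g_c)$ and $L(g_{c'})$ lie in $[\kappa_T,\kappa_T+1)$. Hence $g_c=g_{c'}$.

Lemma \ref{lem:move} now identifies $\Data(T^c)$ with $\Data((T')^{c'})$. By induction, there is an isomorphism $T^c\to(T')^{c'}$ that matches the elements $g_v$. Comparing the relations at $c$ and $c'$ gives $m_cg_c=m_{c'}g_c$. Since $L(g_c)\neq0$, we have $m_c=m_{c'}$. So the isomorphism extends to $T\to T'$.
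\end{proof}

\begin{thm}\label{thm:main}
Let $\Ring$ be a commutative ring containing $\Z$, let $W$ be an admissible family with values in $\Ring$, and let $\eps\in\{\pm1\}$. Let $T$ and $T'$ be negative definite marked plumbing graphs, and let $\Phi:\spinc(Y)\to\spinc(Y')$ be an affine bijection. The following are equivalent.
\begin{enumerate}
\item $\Phi$ is induced by a sequence of Neumann moves and isomorphisms of marked graphs leading from $T$ to $T'$.
\item $R^{\rm bi}_\eps(T,\s,W)\cong R^{\rm bi}_\eps(T',\Phi(\s),W)$ for every $\s$.
\item $R_\eps(T,\s,W)\cong R_\eps(T',\Phi(\s),W)$ at $t=1$, for every $\s$.
\item The series $\Zhat_\s(z,q,t)$ of $T$ equals the series $\Zhat_{\Phi(\s)}(z,q,t)$ of $T'$ for every $\s$, and the linear part of $\Phi$ preserves the linking form.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Theorem \ref{thm:AJP}. For (2)$\Rightarrow$(3), recover the weighted graded root from the bigraded one and set $t=1$. The implication (3)$\Rightarrow$(4) is Lemma \ref{lem:heights}.

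Assume (4). By the implications just proved, blowing down $T$ or $T'$ preserves (4). So we may assume that both graphs are minimal.

The values of $W$ generate a countable subring $\Ring_0\subset\Ring$ containing $\Z$. Any residue field of the nonzero ring $\Ring_0\otimes\Q$ is countable of characteristic zero, so it embeds in $\C$. Applying the resulting homomorphism $\Ring_0\to\C$, we may assume that $W$ is complex valued.

Let $\phi$ be the linear part of $\Phi$. By Proposition \ref{prop:normalized}, we have $\Phi(\s_*)=\s'_*$, and $\phi\times\mathrm{id}_\Q$ carries $P_T$ to $P_{T'}$. By Lemma \ref{lem:support}, this map carries $G$ onto $G'$. It sends $g_0=(0,1)$ to $g_0'$, and it preserves $b$ by hypothesis. It is therefore an isomorphism $\Data(T)\to\Data(T')$.

Let $f:T\to T'$ be the isomorphism given by Theorem \ref{thm:reconstruction}. The affine bijection induced by $f$ has linear part $\phi$ and sends $\s_*$ to $\s'_*$. So it equals $\Phi$, which proves (1).
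\end{proof}

Theorems \ref{thm:intro} and \ref{thm:intro series} are contained in Theorem \ref{thm:main}. Corollary \ref{cor:intro} follows because Neumann moves preserve the pair $(Y,\knot)$, its knot lattice homology \cite{NC}, and its weighted roots for every admissible family.

\appendix

\section{Remarks on the scope of completeness}\label{sec:remarks}

In this appendix, we show that the series alone are not a complete invariant, and we record two problems that our argument does not settle.

\begin{exmp}\label{ex:lens}
Let $T$ be the chain whose weights, read from $v_0$, are $-3,-2$. Let $T'$ be the chain with weights $-2,-3$. These graphs describe the cores of the two Heegaard solid tori of a lens space with $H\cong\Z/5\Z$. We have
\[
B=\frac15\begin{pmatrix}2&1\\1&3\end{pmatrix},\quad\Delta=-\frac3{20},\qquad\qquad B'=\frac15\begin{pmatrix}3&1\\1&2\end{pmatrix},\quad\Delta'=-\frac1{10}.
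\]
In both cases the leaf $w$ has $L_w=1/5$, its class generates $H$, and $\Delta+B_{ww}/4=0$. For any admissible family, the only nonzero series of either graph are therefore
\[
\Zhat_{\s_*}=t^{-1/2}z^{1/5},\qquad\Zhat_{[e_w]\cdot\s_*}=-t^{1/2}z^{-1/5}.
\]
So an affine bijection matches all the series of $T$ with those of $T'$.

On the other hand, $T$ and $T'$ are minimal and not isomorphic. The proof of Theorem \ref{thm:main} shows that minimal graphs related by Neumann moves are isomorphic, so $T$ and $T'$ are not so related. The bijection above fails to preserve the linking form, since $b(g_w,g_w)$ is $3/5$ for $T$ and $2/5$ for $T'$.
\end{exmp}

\begin{rem}
The variable $t$ enters the proof of Proposition \ref{prop:eisenstein} through the limit $\tau\to\infty$. For weighted roots this costs nothing, by Lemma \ref{lem:heights}. We do not know whether the unrefined Gukov--Manolescu series $\Zhat(z,q,1)$, without the graded root, determines a negative definite plumbed knot in an integer homology sphere.
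\end{rem}

\begin{rem}
We do not know whether the weighted graded roots of \cite{AJK} form a complete invariant of closed negative definite plumbed $3$-manifolds. Our proof relies on the marked vertex, which provides both the variable $y$ and the product formula \eqref{eq:product}. Neither is available for an unmarked tree.
\end{rem}

\begin{thebibliography}{GPPV20}

\bibitem[AJK23]{AJK}
R.~Akhmechet, P.~K. Johnson, and V.~Krushkal, \emph{Lattice cohomology and $q$-series invariants of 3-manifolds}, J. Reine Angew. Math. \textbf{796} (2023), 269--299.

\bibitem[AJP24]{AJP}
R.~Akhmechet, P.~K. Johnson, and S.~Park, \emph{Knot lattice homology and $q$-series invariants for plumbed knot complements}, arXiv:2403.14461 (2024).

\bibitem[AMZ20]{AMZ}
J.~Aliste-Prieto, A.~de~Mier, and J.~Zamora, \emph{On the smallest trees with the same restricted $U$-polynomial and the rooted $U$-polynomial}, arXiv:2002.08186 (2020).

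\bibitem[GKS25]{GKS}
S.~Gukov, L.~Katzarkov, and J.~Svoboda, \emph{$\widehat Z$ and splice diagrams}, SIGMA \textbf{21} (2025), 073.

\bibitem[GM89]{GoM}
G.~Gordon and E.~McMahon, \emph{A greedoid polynomial which distinguishes rooted arborescences}, Proc. Amer. Math. Soc. \textbf{107} (1989), 287--298.

\bibitem[GM21]{GM}
S.~Gukov and C.~Manolescu, \emph{A two-variable series for knot complements}, Quantum Topol. \textbf{12} (2021), 1--109.

\bibitem[GMP16]{GMP}
S.~Gukov, M.~Mari\~no, and P.~Putrov, \emph{Resurgence in complex Chern--Simons theory}, arXiv:1605.07615 (2016).

\bibitem[GPPV20]{GPPV}
S.~Gukov, D.~Pei, P.~Putrov, and C.~Vafa, \emph{BPS spectra and 3-manifold invariants}, J. Knot Theory Ramifications \textbf{29} (2020), 2040003.

\bibitem[Lil24]{Lil}
L.~Liles, \emph{$(t,q)$-series invariants of Seifert manifolds}, arXiv:2410.10561 (2024).

\bibitem[Liu19]{Liu}
P.~Liu, \emph{A tree distinguishing polynomial}, arXiv:1904.03332 (2019).

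\bibitem[LW22]{LW}
N.~A. Loehr and G.~S. Warrington, \emph{A rooted variant of Stanley's chromatic symmetric function}, arXiv:2206.05392 (2022).

\bibitem[MT25]{MT}
A.~H. Moore and N.~Tarasca, \emph{On gluing and splitting series invariants of plumbed 3-manifolds}, arXiv:2506.06515 (2025).

\bibitem[NC22]{NC}
S.~Niemi-Colvin, \emph{Invariance and naturality of knot lattice homology and homotopy}, arXiv:2202.08941 (2022).

\bibitem[NC24]{NC2}
S.~Niemi-Colvin, \emph{An iterable surgery formula on involutive knot lattice homotopy}, arXiv:2407.15274 (2024).

\bibitem[N\'em05]{Nem05}
A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem[N\'em08]{Nem08}
A.~N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 507--543.

\bibitem[Neu81]{Neu}
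W.~D. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\bibitem[OSS14]{OSS}
P.~Ozsv\'ath, A.~I. Stipsicz, and Z.~Szab\'o, \emph{Knots in lattice homology}, Comment. Math. Helv. \textbf{89} (2014), 783--818.

\end{thebibliography}

\end{document}
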